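\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Loop densities of double dimers and edge colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the $\mathfrak{sl}_n$ web grading of a tuple of dimer covers into an additive and a non-additive part, and show that the variance of the second part is a sum of local terms. This gives an exact formula for the expected number of double dimer loops on any weighted plane bipartite graph. We deduce the conjectured loop densities $1/27$ and $1/16$ of the honeycomb and square lattices, their analogues for every slope, and the predicted mean lengths $18$ and $12$ of two-colored loops in random edge colorings.
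\end{abstract}
\maketitle

\section{Introduction and statement of results}

Kasteleyn \cite{Kas} showed that the dimer covers (perfect matchings) of a plane bipartite graph are counted by a determinant. Two independent random covers superimpose to a system of doubled edges and disjoint loops, called the \emph{double dimer model}. Its large loops have been studied intensively, see e.g.\ \cite{Ken2}, \cite{Dub}, \cite{OAI}. The \emph{number} of loops is dominated by microscopic ones, which the scaling limit does not see.

The same loops occur in quantum topology. A superposition of $n$ covers is an $\mathfrak{sl}_n$ web, and its evaluation in the sense of Murakami, Ohtsuki and Yamada \cite{MOY} is a state sum in which loops are counted with signs. Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} built a quantum $n$-dimer model on web evaluations and used it to study the expected number of loops. Two predictions about this number motivate the present paper.

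\begin{conj}\label{conjA}
`Double dimer loops have rational density.'\\
In the uniform double dimer model the expected number of loops per vertex is $\frac1{27}$ on the honeycomb lattice and $\frac1{16}$ on the square lattice.
\end{conj}

The first value is conjectured in \cite{DKOPT}, where the density is written as an infinite series and evaluated numerically. The second is a numerical observation from the same paper. Its authors note that they have no rigorous explanation for either value.

\begin{conj}\label{conjB}
`The average loop is three times as long as the shortest one.'\\
Color the edges of the honeycomb lattice with three colors, or those of the square lattice with four, uniformly at random among proper colorings. Then the loops formed by two given colors have mean length $18$ and $12$ respectively.
\end{conj}

This is due to Jacobsen and Vannimenus \cite{JV}. They obtained $18$ from the Bethe ansatz solution of the honeycomb model, which goes back to \cite{Bax}, and conjectured $12$ from transfer matrix data. Bethe ansatz solutions of the square lattice model were found later \cite{DN}, \cite{JZ}. We know of no rigorous proof of either value.\\

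We prove Conjecture \ref{conjA}, and we prove Conjecture \ref{conjB} on planar domains whose boundary conditions treat all colors alike. Our view of the web grading draws on Wedrich's geometric model for colored rational tangles \cite{Wed}. There a colored generator is a tuple of uncolored generators, and its $q$-grading has two parts. The additive part intersects a connecting domain with fixed punctures, and the non-additive part intersects it with the other entries of the tuple. We treat dimer covers as uncolored generators. Intersecting the domain between two covers with a \emph{third} cover gives the following law, from which everything else follows.

We write $x(v)$ for the edge of the cover $x$ at the vertex $v$. Switch invariance is introduced in Definition \ref{switchdef}. It holds for independent samples and for the color classes of a random edge coloring.

\begin{thm}\label{thmA}
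Let $(x,y,z)$ be a switch invariant random triple of dimer covers of a finite plane bipartite graph, and let $v$ be a vertex. Conditioned on $x(v)$, $y(v)$, $z(v)$ being distinct, the edge $z(v)$ lies outside the loop of $(x,y)$ through $v$ with probability exactly $\frac23$.
\end{thm}

\begin{exa}
Join two vertices by three edges and color the edges at random with three colors. The third edge lies inside the loop formed by the first two precisely if it is the middle edge. This happens with probability $\frac13$.
\end{exa}

\begin{defi}\label{localdef}
Given a random dimer cover of a plane bipartite graph $G$, let $p_e$ be the probability that it contains the edge $e$. For a vertex $v$ and a bounded face $f$ put
\[
\theta(v)=\sum_{\{a,b,c\}}p_ap_bp_c,\qquad \kappa(f)=1-\sum_{e\in\partial f}\Big(\frac12-p_e\Big).
\]
The first sum runs over the three-element sets of edges at $v$. In the second, an edge with $f$ on both sides counts twice. We call $\kappa(f)$ the \emph{curvature} of $f$. For finite $G$ we put $\Theta(G)=\sum_v\theta(v)$.
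\end{defi}

\begin{thm}\label{thmB}
Let $G$ be a finite connected plane bipartite graph with positive edge weights and at least one dimer cover. Let $L$ be the number of loops in the double dimer model on $G$, and $N_f$ the number of loops enclosing the bounded face $f$. Then
\[
\E L=\Theta(G)+\sum_f\kappa(f)\,\E N_f ,
\]
and the sum over faces is non-negative.
\end{thm}

Here $\E N_f$ is twice the variance of the height function at $f$, so the right hand side only involves probabilities of single edges and of pairs of edges. In infinite volume the formula becomes purely local as soon as the curvature vanishes.

\begin{thm}\label{thmC}
Let $\mu$ be a translation invariant Gibbs measure with trivial tail on a periodic plane bipartite graph. Then the loop density $\lambda(\mu)$ is at least the average of $\theta(v)$ over a fundamental domain. Equality holds if all faces have curvature zero.
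\end{thm}

\begin{cor}\label{corD}
For every ergodic Gibbs measure on the honeycomb or square lattice with unit weights, the loop density is
\[
p_1p_2p_3\qquad\text{or}\qquad p_1p_2p_3+p_1p_2p_4+p_1p_3p_4+p_2p_3p_4
\]
respectively, where the $p_i$ are the probabilities of the edges at a vertex. In particular, Conjecture \ref{conjA} holds.
\end{cor}

The same local formula is valid in regions of arbitrary shape, including those with frozen parts such as Aztec diamonds and hexagons. We write $|G|$ for the number of vertices of a subgraph $G$, and $\partial G$ for the set of its vertices that have a neighbor outside $G$.

\begin{thm}\label{thmE}
Let $G_k$ be finite induced subgraphs of the honeycomb or square lattice, with unit weights, which admit dimer covers and satisfy $|\partial G_k|=o(|G_k|)$. Then
\[\E L=\Theta(G_k)+o(|G_k|).\]
\end{thm}

Our result on Conjecture \ref{conjB} comes with an explicit error term. The terminology is explained in section \ref{colorings}.

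\begin{thm}\label{thmF}
Consider a $d$-multiweb on a finite subgraph $G$ of the honeycomb lattice $(d=3)$ or the square lattice $(d=4)$, with $B$ irregular vertices. In a uniformly random coloring, the number $L$ of loops formed by two given colors satisfies
\[
\Big|\,\E L-\frac{d-2}{6d}\,|G|\,\Big|\le\frac B3 .
\]
Hence, if $B=o(|G|)$, the expected total length of these loops divided by their expected number tends to $18$ for $d=3$ and to $12$ for $d=4$.
\end{thm}

\subsection*{Structure of this paper}
Section \ref{review} fixes notation and recalls what we need about webs and Gibbs measures. In section \ref{geom} we prove Theorems \ref{thmA} and \ref{thmB} and compute the second moment of the $\mathfrak{sl}_n$ grading for all $n$. Section \ref{dens} passes to infinite volume and proves Theorem \ref{thmC}, Corollary \ref{corD} and Theorem \ref{thmE}. Section \ref{colorings} treats edge colorings.

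\section{Dimer covers, webs and Gibbs measures}\label{review}

\subsection{Loops and domains}
Let $G$ be a finite bipartite graph embedded in the plane. Multiple edges are allowed. Given positive edge weights, the \emph{dimer measure} gives a cover $x$ a probability proportional to the product $\mathrm{wt}(x)$ of the weights of its edges.

Orient all edges from black to white. For covers $x,y$ the $1$-chain $x-y$ is a sum of vertex-disjoint oriented cycles, the \emph{loops} of $(x,y)$. A vertex $v$ lies on a loop, denoted by $\gamma_v$, if and only if $x(v)\ne y(v)$. We put $\eps(\gamma)=1$ if the loop $\gamma$ runs counterclockwise and $\eps(\gamma)=-1$ otherwise. Sums over $\gamma$ always run over the loops of $(x,y)$.

\begin{defi}
The \emph{domain} $D(x,y)$ is the winding number of $x-y$, regarded as a function on the complement of the loops. Thus $D(x,y)$ is the sum of $\eps(\gamma)$ over the loops enclosing a given point.
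\end{defi}

The domain is the difference of the height functions of $x$ and $y$. Winding numbers are additive, so off the edges of $x$, $y$ and $z$ we have
\begin{equation}\label{additive}
D(x,y)+D(y,z)+D(z,x)=0 .
\end{equation}

\subsection{Switching}
\begin{defi}\label{switchdef}
Let $\gamma$ be a cycle of $G$. The \emph{switch} of $(x,y)$ along $\gamma$ exchanges $x$ and $y$ on $\gamma$ if $\gamma$ is a loop of $(x,y)$, and does nothing otherwise. A random tuple of covers is \emph{switch invariant} if its law is preserved by switching any two of its entries along any cycle.
\end{defi}

Independent samples of the dimer measure are switch invariant, because a switch preserves $\mathrm{wt}(x)\mathrm{wt}(y)$. The following lemma is standard.

\begin{lem}\label{signs}
Let $(x,y,z)$ be switch invariant. Conditioned on $x+y$ and $z$, the signs $\eps(\gamma)$ are independent and uniform. Moreover, the law of $(x,y,z)$ is invariant under permuting its entries.
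\end{lem}
\begin{proof}
The pairs with a given sum $x+y$ correspond to the choices of one sign for each loop. A switch changes a single sign, so all choices are equally likely. Exchanging $x$ and $y$ changes all signs and hence preserves the law. The same argument applies to the other two pairs of entries.
\end{proof}

In particular, for any two functions $F,F'$ on the unoriented cycles of $G$,
\begin{equation}\label{polar}
\E\Big[\sum_\gamma\eps(\gamma)F(\gamma)\cdot\sum_\gamma\eps(\gamma)F'(\gamma)\Big]=\E\sum_\gamma F(\gamma)F'(\gamma).
\end{equation}
For example, $\E N_f=\E\,D(x,y)(f)^2$.

\subsection{The web grading}
Put $\rho(x,y)=\sum_\gamma\eps(\gamma)$ and
\[
Z_n(q)=\sum_{x_1,\dots,x_n}\mathrm{wt}(x_1)\cdots\mathrm{wt}(x_n)\;q^{\sum_{i<j}\rho(x_i,x_j)} .
\]
This is the state sum for $\mathfrak{sl}_n$ web evaluations \cite{MOY}, in the form given by Robert \cite{Rob}, summed over all superpositions of $n$ covers. We take it as a definition. For $n=2$ every loop receives the weight $q+q^{-1}$, and \eqref{polar} gives
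\[\E L=\E\,\rho(x,y)^2 .\]
This expression for $\E L$ as a second derivative at $q=1$ is the starting point of \cite{DKOPT}.

\subsection{Gibbs measures}\label{gibbs}
A \emph{periodic graph} $\GG$ is a connected weighted plane bipartite graph that is invariant under a rank two lattice of color-preserving translations, with finitely many orbits of vertices and edges. For the honeycomb and square lattices we use all color-preserving translations.

For a finite set $\Lambda$ of vertices, let $\FF_\Lambda$ be generated by the states of the edges that do not have both ends in $\Lambda$. A measure $\mu$ on covers of $\GG$ is \emph{Gibbs} if, for every $\Lambda$, its conditional law given $\FF_\Lambda$ is the dimer measure of the subgraph induced on the vertices of $\Lambda$ not covered by those edges. The \emph{tail} is $\bigcap_\Lambda\FF_\Lambda$.

If $\varphi$ depends on finitely many edges, then $\varphi_\Lambda=\E[\varphi\mid\FF_\Lambda]$ is again such a function, and it is the same for all Gibbs measures. By Jensen's inequality $\E|\varphi_\Lambda-\E\varphi|$ decreases as $\Lambda$ grows. If the tail is trivial, backward martingale convergence gives
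\begin{equation}\label{mart}
\E|\varphi_\Lambda-\E\varphi|\to0\qquad\text{as }\Lambda\text{ exhausts }\GG .
\end{equation}

We use two published results. First, the ergodic components of a translation invariant Gibbs measure are Gibbs measures \cite[Chapter 14]{Geo}. The second is the following, see also \cite{KOS}.

\begin{thm}[Sheffield, {\cite[Theorem 9.1.1]{She}}]\label{sheffield}
For every slope in the interior of the polygon of possible slopes there is a unique ergodic Gibbs measure of that slope. It is extremal, that is, its tail is trivial.
\end{thm}

On the honeycomb and square lattices the edges fall into three and four \emph{types}, according to their direction as seen from the black end. Let $p_i$ be the probability of type $i$. On the honeycomb lattice the slope is $(p_1,p_2,p_3)$, a point of the simplex. On the square lattice it is $(p_1-p_3,p_2-p_4)$, a point of the square $|s|+|t|\le1$, where types $1$ and $3$ are opposite. In both cases a slope on the boundary means that almost surely only two non-parallel types can occur.

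\begin{defi}
Let $\mu$ be translation invariant and let $x,y$ be independent samples. Put $\ell_v=1/|\gamma_v|$ if $v$ lies on a finite loop of $(x,y)$, and $\ell_v=0$ otherwise. The \emph{loop density} $\lambda(\mu)$ is the average of $\E\ell_v$ over the vertices of a fundamental domain.
\end{defi}

On a finite graph $L=\sum_v\ell_v$, so $\lambda(\mu)$ is the expected number of loops per vertex.

\section{A geometric model for the number of loops}\label{geom}

\subsection{The geometric setup}
Let $p$ be any function on the edges of a plane graph whose values at each vertex sum to $1$, and define $\kappa$ from $p$ as in Definition \ref{localdef}. For a vertex $v$ on a cycle $\gamma$, let $\mathrm{out}(v)$ and $\mathrm{in}(v)$ be the sums of $p_e$ over the edges at $v$ that lie strictly outside and strictly inside $\gamma$. Put
\[
S(\gamma)=\frac12\sum_{v\in\gamma}\big(\mathrm{out}(v)-\mathrm{in}(v)\big),\qquad K(\gamma)=\sum_{f\text{ inside }\gamma}\kappa(f).
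\]
If consecutive edges $e,e'$ at a vertex are thought of as forming the angle $\pi(p_e+p_{e'})$, then $2\pi S(\gamma)$ is the total turning of $\gamma$. The next lemma is the Gauss--Bonnet formula for these angles.

\begin{lem}\label{GB}
In a connected plane graph, finite or periodic, every cycle satisfies $S(\gamma)+K(\gamma)=1$.
\end{lem}
\begin{proof}
Let $V_0,E_0,F_0$ count the vertices, edges and faces strictly inside $\gamma$, so that $V_0-E_0+F_0=1$. Let $P_0$ and $P_\gamma$ be the sums of $p$ over the edges strictly inside $\gamma$ and on $\gamma$. Let $I$ and $O$ be the sums of $\mathrm{in}(v)$ and $\mathrm{out}(v)$ along $\gamma$. Summing $p$ around the interior vertices and around the vertices of $\gamma$ gives
\[
V_0=2P_0-I,\qquad |\gamma|=2P_\gamma+I+O .
\]
Therefore
\[
K(\gamma)=F_0-E_0-\tfrac12|\gamma|+2P_0+P_\gamma=F_0-E_0+V_0+I-\tfrac12(I+O)=1-S(\gamma).\qedhere
\]
\end{proof}

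\subsection{The main theorem}
For edges $a,b,c$ at $v$, define $o_v(a,b,c)=0$ unless they are distinct. If they are distinct, put $o_v(a,b,c)=1$ if $v$ is black and they occur in counterclockwise order, or if $v$ is white and they occur in clockwise order. Put $o_v(a,b,c)=-1$ in the remaining two cases. The function $o_v$ is alternating in its three arguments.

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix distinct edges $a,b,c$ at $v$ and put $\eta=o_v(a,b,c)$. We work on the event
\[A=\{x(v)=a,\ y(v)=b,\ z(v)=c\}.\]
The three edges cut a small disc around $v$ into sectors $s_{ab}$, $s_{bc}$, $s_{ca}$, and each of the three domains in \eqref{additive} is constant on each sector.

Let $m_c$ be the value of $D(x,y)$ on the edge $c$. This is also its value on $s_{bc}$ and $s_{ca}$. We claim that
\begin{equation}\label{jump}
D(x,y)=m_c+\eta\quad\text{on }s_{ab}.
\end{equation}
Suppose that $v$ is black and that $a,b,c$ occur counterclockwise. Then $x-y$ enters $v$ along $b$ and leaves along $a$, so $s_{ab}$ is on its left and the winding number there is $m_c+1$. Changing the color of $v$ or the cyclic order exchanges left and right. This proves \eqref{jump}.

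In the same way, let $m_a$ be the value of $D(y,z)$ on $a$, and $m_b$ the value of $D(z,x)$ on $b$. Evaluating \eqref{additive} on $s_{ab}$ gives
\begin{equation}\label{three}
m_a+m_b+m_c=-\eta .
\end{equation}

Let $I_c$ be the indicator of the event that $c$ lies inside the loop $\gamma_v$ of $(x,y)$. Let $R_c$ be the sum of the signs of the \emph{other} loops of $(x,y)$ that enclose $v$. Near $v$ the domain $D(x,y)$ equals $R_c$ on the outer side of $\gamma_v$. This side contains $c$ if $I_c=0$, and it is $s_{ab}$ if $I_c=1$. By \eqref{jump}, in both cases
\[m_c=R_c-\eta I_c .\]
Define $I_a,R_a$ from $(y,z)$ and $I_b,R_b$ from $(z,x)$ likewise. Then \eqref{three} becomes
\[
I_a+I_b+I_c=1+\eta\,(R_a+R_b+R_c).
\]

The event $A$ depends only on $x+y$, on $z$ and on the sign of $\gamma_v$. Lemma \ref{signs} therefore gives $\E[R_c1_A]=0$, and the same holds for $R_a$ and $R_b$. Hence
\[
\E\big[(I_a+I_b+I_c)1_A\big]=\Prob(A).
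\]
Now sum over all ordered triples $(a,b,c)$ of distinct edges at $v$. The right hand side becomes the probability that $x(v),y(v),z(v)$ are distinct. By invariance under cyclic permutations of $(x,y,z)$, each of the three terms on the left becomes the probability that these edges are distinct and $z(v)$ lies inside $\gamma_v$. The conditional probability of lying inside is thus $\frac13$.
\end{proof}

We record one more consequence of \eqref{jump}. The value of $D(x,y)$ just inside $\gamma_v$ exceeds the value just outside by $\eps(\gamma_v)$. So on the event $A$,
\begin{equation}\label{sign}
o_v(a,b,c)=\begin{cases}\ \ \eps(\gamma_v)&\text{if $c$ lies outside }\gamma_v,\\ -\eps(\gamma_v)&\text{if $c$ lies inside }\gamma_v.\end{cases}
\end{equation}

\subsection{The additive and the non-additive part}
Let $G$ be as in Theorem \ref{thmB}, let $x,y$ be independent samples of the dimer measure, and let $p$ be given by the edge probabilities. By Lemma \ref{GB} the web grading splits as $\rho=Q+\omega$, where
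\[
Q(x,y)=\sum_\gamma\eps(\gamma)K(\gamma)=\sum_f\kappa(f)D(x,y)(f),\qquad \omega(x,y)=\sum_\gamma\eps(\gamma)S(\gamma).
\]

\begin{prop}\label{split}
The two parts have the following properties.
\begin{enumerate}
\item There is a function $\phi$ of mean zero with $Q(x,y)=\phi(x)-\phi(y)$.
\item The function $\omega$ is antisymmetric, and for every fixed $x$ the mean of $\omega(x,y)$ over $y$ is zero.
\item $\E\,\omega^2=\E\sum_\gamma S(\gamma)^2=\E\sum_\gamma S(\gamma)=\Theta(G)$.
\item $\E\,Q^2=\sum_f\kappa(f)\,\E N_f$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) follows from \eqref{additive}: fix a cover $x_0$ and subtract from $Q(x,x_0)$ its mean.

Let $z$ be a third independent sample. Given $x$ and $y$, for $v$ on a loop, $\mathrm{out}(v)$ and $\mathrm{in}(v)$ are the probabilities that $z(v)$ lies strictly outside and strictly inside that loop. By \eqref{sign},
\[
\omega(x,y)=\frac12\sum_v\E\big[\,o_v(x(v),y(v),z(v))\mid x,y\,\big].
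\]
As $o_v$ is alternating and $y,z$ have the same law, this proves (2).

The edges $x(v),y(v),z(v)$ are distinct with probability $6\theta(v)$. So Theorem \ref{thmA} gives
\[
\E\sum_\gamma S(\gamma)=\frac12\sum_v6\theta(v)\Big(\frac23-\frac13\Big)=\Theta(G).
\]
By (1) and (2) we have $\E[Q\omega]=0$, and hence $\E\,\omega^2=\E[\omega\rho]$ and $\E\,Q^2=\E[Q\rho]$. Applying \eqref{polar} to $\E\,\omega^2$, $\E[\omega\rho]$ and $\E[Q\rho]$ proves (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $\E L=\E\rho^2=\E\,\omega^2+\E\,Q^2$. Now apply (3) and (4) of Proposition \ref{split}. The sum over faces equals $\E\,Q^2$ and is therefore non-negative.
\end{proof}

\begin{rem}\label{disconnected}
The quantities $L$, $\Theta$, $\sum_\gamma S(\gamma)$ and $\sum_\gamma S(\gamma)^2$ are additive over connected components. Hence $\E L\ge\Theta(G)$ and $\E\sum_\gamma S(\gamma)^2=\E\sum_\gamma S(\gamma)=\Theta(G)$ also hold for disconnected $G$.
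\end{rem}

\begin{cor}\label{alln}
For every $n\ge2$,
\[
\frac{1}{Z_n(1)}\Big(q\frac{d}{dq}\Big)^2Z_n(q)\Big|_{q=1}=\binom{n+1}3\,\E L-\binom n3\,\Theta(G).
\]
\end{cor}
\begin{proof}
The left hand side is the second moment of
\[
\sum_{i<j}\rho(x_i,x_j)=\sum_i(n+1-2i)\,\phi(x_i)+\sum_{i<j}\omega(x_i,x_j)
\]
for independent samples $x_i$. By Proposition \ref{split} all summands on the right are pairwise orthogonal, with $2\,\E\phi^2=\E L-\Theta(G)$ and $\E\,\omega^2=\Theta(G)$. Since $\sum_i(n+1-2i)^2=2\binom{n+1}3$, the second moment is $\binom{n+1}3(\E L-\Theta(G))+\binom n2\Theta(G)$. This is the stated value.
\end{proof}

\subsection{Examples}
\begin{exa}
Join two vertices by edges $a,b,c$, with $b$ in the middle. Then $\Theta=2p_ap_bp_c$. The two bounded faces have curvatures $p_a+p_b$ and $p_b+p_c$, and are enclosed by a loop with probabilities $2p_a(p_b+p_c)$ and $2p_c(p_a+p_b)$. Theorem \ref{thmB} gives
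\[
\E L=2p_ap_bp_c+2(p_a+p_b)(p_b+p_c)(p_a+p_c)=2(p_ap_b+p_bp_c+p_ap_c),
\]
which is indeed the probability that $x\ne y$.
\end{exa}

\begin{exa}
The grid with $4\times4$ vertices has $36$ covers. The edges at its corners have probability $\frac12$. The four remaining boundary edges and the edges of the central face have probability $\frac16$, and the other eight edges have probability $\frac13$. Thus $\Theta=8\cdot\frac1{36}+4\cdot\frac1{18}=\frac49$.

The four corner faces have $\kappa=\frac23$ and $\E N_f=\frac12$. The central face has $\kappa=-\frac13$ and $\E N_f=\frac19$. The other faces have curvature zero. So
\[\E L=\frac49+\frac43-\frac1{27}=\frac{47}{27}.\]
For $n=2,3,4$, Corollary \ref{alln} gives the second moments $\frac{47}{27}$, $\frac{176}{27}$ and $\frac{422}{27}$. These agree with the polynomials listed for this grid in the introduction of \cite{DKOPT}.
\end{exa}

\subsection{Comparison with domain formulas in link homology}
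In \cite[Section 4]{Wed} the additive part of the grading counts how often a domain covers three punctures. Here every face acts as a puncture, with weight $\kappa(f)$. The non-additive part of \cite{Wed} counts how often the domain covers the other entries of the tuple. These multiplicities resemble our $m_a,m_b,m_c$, through which \eqref{three} expresses $\omega$. We use no theorem of \cite{Wed}.

Some other ingredients are familiar as well. Lemma \ref{GB} is a combinatorial Gauss--Bonnet formula of the same kind as Lipshitz's index formula \cite{Lip}. The local pairing behind $\omega$ is closely related to the skew form of Goncharov and Kenyon \cite{GK}. Statements (1) and (2) of Proposition \ref{split} identify $\rho=Q+\omega$ as a Hoeffding decomposition \cite{Hoe}. To our knowledge, Theorem \ref{thmA} and the resulting value of $\E\,\omega^2$ are new.

\section{The loop density of a periodic graph}\label{dens}

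\subsection{Regions of small curvature}
Let $G$ be a finite induced subgraph of a periodic graph $\GG$, equipped with its own dimer measure. Write $\|\kappa\|_G$ for the sum of $|\kappa(f)|$ over those faces of $\GG$ whose vertices all lie in $G$.

\begin{lem}\label{small}
If $|\partial G_k|=o(|G_k|)$ and $\|\kappa\|_{G_k}=o(|G_k|)$, then $\E L=\Theta(G_k)+o(|G_k|)$.
\end{lem}
\begin{proof}
By Remark \ref{disconnected},
\[\E L-\Theta(G_k)=\E\sum_\gamma\big(1-S(\gamma)\big).\]
Fix $r\ge1$. Call a loop \emph{good} if it has length at most $r$ and all vertices of $\GG$ inside it belong to $G_k$, and \emph{bad} otherwise.

For a good loop, Lemma \ref{GB} applied to its component of $G_k$ gives $1-S(\gamma)=K(\gamma)$, and the faces in this sum are faces of $\GG$. By periodicity, each face is enclosed by at most $C_r$ cycles of length at most $r$, for some constant $C_r$. So the good loops contribute at most $C_r\|\kappa\|_{G_k}=o(|G_k|)$ in absolute value.

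Loops are disjoint, and a bad loop of length at most $r$ lies within a bounded distance of $\partial G_k$. So the number of bad loops never exceeds some $M_k=|G_k|/r+o(|G_k|)$. The Cauchy--Schwarz inequality and Remark \ref{disconnected} give
\[
\E\sum_{\gamma\text{ bad}}|1-S(\gamma)|\le M_k+\Big(M_k\,\E\sum_\gamma S(\gamma)^2\Big)^{1/2}=M_k+\big(M_k\Theta(G_k)\big)^{1/2}.
\]
Since $\Theta(G_k)\le|G_k|$, we conclude that
\[\limsup_k\frac{|\E L-\Theta(G_k)|}{|G_k|}\le\frac1r+\frac1{\sqrt r}.\]
This holds for every $r$.
\end{proof}

Note that the argument does not require the loops of the infinite model to be finite.

\subsection{Gibbs measures with trivial tail}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Lambda_k$ be a block of $k\times k$ fundamental domains. For a cover $w$ of $\GG$, let $G_k(w)$ be the subgraph induced on those vertices of $\Lambda_k$ that $w$ matches within $\Lambda_k$. Its dimer measure is the conditional law of $\mu$ given $\FF_{\Lambda_k}$. Moreover $|G_k(w)|=|\Lambda_k|-O(k)$ and $|\partial G_k(w)|=O(k)$, uniformly in $w$.

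Enumerate the indicator functions $\varphi_1,\varphi_2,\dots$ of all events that depend on finitely many edges. Let $\delta_{j,k}(w)$ be the average of $|\varphi_{\Lambda_k}(w)-\E\varphi|$ over the $k^2$ translates $\varphi$ of $\varphi_j$ indexed by the block. For any fixed distance, all but $O(k)$ of these translates lie at least that far inside $\Lambda_k$. So \eqref{mart}, monotonicity in $\Lambda$ and translation invariance show that $\E\,\delta_{j,k}\to0$ for every $j$.

Choose $w_k$ such that $\sum_j2^{-j}\delta_{j,k}(w_k)$ is at most its mean, and put $G_k=G_k(w_k)$. Then $\delta_{j,k}(w_k)\to0$ for every $j$. This has three consequences.
\begin{enumerate}
\item The ratio $\Theta(G_k)/|G_k|$ converges to the average of $\theta(v)$ for $\mu$.
\item If all faces have curvature zero for $\mu$, then $\|\kappa\|_{G_k}=o(|G_k|)$.
\item The expected number of loops on $G_k$, divided by $|G_k|$, converges to $\lambda(\mu)$.
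\end{enumerate}
The first two only involve edge probabilities. For the third, replace $\ell_v$ by $0$ whenever $|\gamma_v|>r$. This changes $\ell_v$ by at most $1/r$. The result is a finite linear combination of products $\varphi_i(x)\varphi_j(y)$, so its average expectation on $G_k$ converges to that for $\mu$. Now let $r\to\infty$.

The inequality in the theorem follows from (1), (3) and Remark \ref{disconnected}. The equality follows from (1), (2), (3) and Lemma \ref{small}.
\end{proof}

\subsection{The honeycomb and square lattices}
Let $n(f)$ be the number of edges of a cover on the face $f$. Put $n_0=2$ for the honeycomb lattice and $n_0=1$ for the square lattice, so that $\kappa(f)=\E\,n(f)-n_0$.

\begin{lem}\label{flat}
Let $\mu$ be an ergodic Gibbs measure on one of these lattices. Then $\E\,n(f)=n_0$ for every face. If the slope of $\mu$ lies on the boundary of the polygon of slopes, then $n(f)=n_0$ almost surely.
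\end{lem}
\begin{proof}
Every face has $n_0$ edges of each type, and the probabilities of the types sum to $1$. This proves the first claim.

For a boundary slope only two non-parallel types can occur. The edges of these types on $f$ form $n_0$ pairs, each meeting at a vertex of $f$. Every vertex has exactly one edge of each type, so the cover contains exactly one edge of each pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
For an interior slope, combine Theorem \ref{sheffield}, Lemma \ref{flat} and Theorem \ref{thmC}. For a boundary slope the edges that can occur form disjoint paths, so there are no loops, and both formulas give $0$. The uniform measures have $p_i=\frac13$ and $p_i=\frac14$, which gives $\frac1{27}$ and $\frac4{64}=\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By Lemma \ref{small} it suffices to show that $\|\kappa\|_{G_k}=o(|G_k|)$. We may pass to a subsequence along which $\|\kappa\|_{G_k}/|G_k|$ converges. We may also assume that the law of a random cover of $G_k$, seen from a uniformly random black vertex, converges weakly to a measure $\nu$.

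Because $|\partial G_k|=o(|G_k|)$, the measure $\nu$ is translation invariant and supported on covers of the whole lattice. It is Gibbs, since each Gibbs equation involves finitely many edges and holds around all but $o(|G_k|)$ base points.

Choose one face $f$ at the origin from each translation orbit. For a finite set $\Lambda$ containing the vertices of $f$, put $g_{f,\Lambda}=n(f)_\Lambda-n_0$, in the notation of section \ref{gibbs}. Suppose that a translate of $\Lambda$ and all its neighbors lie in $G_k$. Then the curvature of the corresponding translate of $f$ is the expectation of the corresponding translate of $g_{f,\Lambda}$. Taking absolute values and averaging over translates gives
\begin{equation}\label{bound}
\lim_k\frac{\|\kappa\|_{G_k}}{|G_k|}\le\sum_f\E_\nu|g_{f,\Lambda}| .
\end{equation}

Let $\mu$ be an ergodic component of $\nu$. If its slope is interior, then Theorem \ref{sheffield}, Lemma \ref{flat} and \eqref{mart} give $\E_\mu|g_{f,\Lambda}|\to0$ as $\Lambda$ exhausts the lattice. If its slope is on the boundary, then $g_{f,\Lambda}=0$ almost surely by Lemma \ref{flat}. The functions $g_{f,\Lambda}$ are uniformly bounded and do not depend on $\mu$. By dominated convergence, the right hand side of \eqref{bound} tends to $0$.
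\end{proof}

\begin{rem}
Newton's identities give $\theta(v)=\frac16\sum_{e\ni v}p_e(1-p_e)(1-2p_e)$, so each edge contributes $\frac13p_e(1-p_e)(1-2p_e)$ to $\Theta$. For critical dimers on an isoradial graph, Kenyon \cite{Ken1} showed that $p_e=\alpha_e/\pi$, where $\alpha_e$ is the half-angle of the rhombus of $e$. The angles $\pi-2\alpha_e$ around a face sum to $2\pi$, which says precisely that $\kappa(f)=0$. So these edge probabilities also fall under the equality case of Theorem \ref{thmC}.
\end{rem}

\section{The mean length of loops in edge colorings}\label{colorings}

\subsection{Multiwebs and their colorings}
Let $\GG$ be the honeycomb lattice and $d=3$, or the square lattice and $d=4$.

\begin{defi}
A \emph{$d$-multiweb} on a finite subgraph $G\subset\GG$ is a function $m$ from its edges to the non-negative integers whose values at each vertex sum to $d$. A \emph{coloring} of $m$ is a tuple $(x_1,\dots,x_d)$ of dimer covers of $G$ with $x_1+\dots+x_d=m$. A vertex is \emph{regular} if all $d$ lattice edges at it lie in $G$ and have multiplicity $1$, and \emph{irregular} otherwise.
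\end{defi}

Colorings exist by K\"onig's edge coloring theorem. At regular vertices they are ordinary proper edge colorings. The multiplicities at the irregular vertices form a boundary condition that treats all colors alike.

\begin{exa}
In the grid with $2k\times2k$ vertices, each side is a path with a unique perfect matching. Give the edges of these four matchings multiplicity $2$ and all other edges multiplicity $1$. This is a $4$-multiweb with $8k-4$ irregular vertices.

In the honeycomb lattice, take one class in the proper $3$-coloring of the faces. Its hexagons are disjoint and form a triangular lattice. Let $G$ be induced on a triangular array of them with side $k\ge2$. Each hexagon on the boundary of the array has two or four consecutive vertices of degree $2$. Pair these along edges, and give these edges multiplicity $2$ and all others multiplicity $1$. This is a $3$-multiweb with $O(k)$ irregular vertices among $3k(k+1)$.
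\end{exa}

\subsection{Proof of Theorem \ref{thmF}}
Switching two entries of a coloring gives another coloring. So for a uniformly random coloring, every triple $(x_1,x_2,x_j)$ with $3\le j\le d$ is switch invariant.

Apply Lemma \ref{GB} to the whole lattice $\GG$ with the constant function $p=1/d$. All faces have curvature zero, so every loop has $S(\gamma)=1$. Hence
\[
L(x_1,x_2)=\sum_{v\in G}s_v ,
\]
where $s_v=\frac12(\mathrm{out}(v)-\mathrm{in}(v))$ if $v$ lies on a loop of $(x_1,x_2)$, and $s_v=0$ otherwise.

A regular vertex $v$ always lies on a loop, and the remaining lattice edges at $v$ are $x_3(v),\dots,x_d(v)$. Each of them contributes $\frac1{2d}$ to $s_v$ if it lies outside the loop, and $-\frac1{2d}$ if it lies inside. By Theorem \ref{thmA},
\[
\E s_v=\frac{d-2}{2d}\Big(\frac23-\frac13\Big)=\frac{d-2}{6d}.
\]
At an irregular vertex $|s_v|\le\frac{d-2}{2d}$, so $\E s_v$ differs from this value by at most $\frac{2(d-2)}{3d}\le\frac13$. Summing over $v$ proves the estimate.

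The total length of the loops lies between $|G|-B$ and $|G|$. If $B=o(|G|)$, the mean length therefore tends to $\frac{6d}{d-2}$, which is $18$ for $d=3$ and $12$ for $d=4$. \qed

\subsection{Comparison with the Bethe ansatz}
In \cite{JV} the mean length is read off from a derivative of the free energy with respect to the loop weight, with periodic boundary conditions. Our proof works in the plane, where every loop has an inside, and we make no claim about colorings of tori. It does not need the free energy, and it accounts for the factor $3$ in Conjecture \ref{conjB}. Along every loop the outward edges outnumber the inward ones by $2d$, while by Theorem \ref{thmA} the mean excess per vertex is $\frac{d-2}3$. The shortest loop, a face, has all its edges pointing outward and so has excess $d-2$ per vertex.

The same rule holds for double dimers. Take regions as in Theorem \ref{thmE} whose edge probabilities tend to $1/d$ in the mean. A fraction $1-1/d$ of the vertices then lies on loops, and dividing by the densities $\frac1{27}$ and $\frac1{16}$ gives the mean lengths $18$ and $12$ once more.

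\end{document}
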